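\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\Uq}{\mathcal{U}_q(\mathfrak{gl}_n)}
\newcommand{\Aq}{\mathcal{A}_q(\mathrm{Mat}_n)}
\newcommand{\Hq}{\mathcal{H}_q}
\newcommand{\cycmod}[1]{\boldsymbol{V}_{\!n,q}^{(#1)}}
\newcommand{\va}{{\boldsymbol{a}}}
\newcommand{\vb}{{\boldsymbol{b}}}
\newcommand{\vc}{{\boldsymbol{c}}}
\newcommand{\ve}{{\boldsymbol{e}}}
\newcommand{\vk}{{\boldsymbol{k}}}
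\newcommand{\vr}{{\boldsymbol{r}}}
\newcommand{\vu}{{\boldsymbol{u}}}
\DeclareMathOperator{\Det}{det}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sing}{Sing}

\title{\bfseries Multiplicities at the singular points\\ of quantum $\alpha$-determinant cyclic modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kimoto and Wakayama determined which irreducible representations lose multiplicity in the $\Uq$-module generated by the quantum $\alpha$-determinant at $\alpha=-1/k$. We give a basis and the full irreducible decomposition of this module, for $q$ transcendental and for all real $q$ with $0<|q|<1$. The multiplicities count standard tableaux whose runs have length at most $k$. For transcendental $q$ we then find all the values of $\alpha$ at which a given isotypic component disappears, which proves their Conjecture A. We also give a lower bound for the multiplicities at the other singular points, and prove their Conjectures B and AB on reciprocity and partition functions.

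\smallskip\noindent{\bfseries 2020 Mathematics Subject Classification:} 20G42, 20C08, 05E10.
\end{abstract}

\tableofcontents

\section{Introduction}

Write $\nu(w)$ for the number of cycles of $w\in\sym n$ and $\ell(w)$ for its length. The $\alpha$-determinant
\[
\Det^{(\alpha)}X=\sum_{w\in\sym n}\alpha^{n-\nu(w)}x_{w(1)1}\dotsb x_{w(n)n}
\]
specializes to the determinant at $\alpha=-1$ and to the permanent at $\alpha=1$. Matsumoto and Wakayama \cite{MW} decomposed the $\mathfrak{gl}_n$-module which it generates. The irreducible module of highest weight $\lambda\vdash n$ is absent if $\prod_{(i,j)\in\lambda}(1+(j-i)\alpha)=0$. Otherwise it occurs $f^\lambda$ times, where $f^\lambda$ is the number of standard tableaux of shape $\lambda$.

Kimoto and Wakayama \cite{KW} posed the same problem for the \emph{quantum $\alpha$-determinant}
\[
\Det_q^{(\alpha)}=\sum_{w\in\sym n}\alpha^{n-\nu(w)}q^{\ell(w)}x_{w(1)1}\dotsb x_{w(n)n}
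\]
in the quantum matrix algebra $\Aq$. Let $m_q^\lambda(\alpha)$ be the multiplicity of the irreducible module $E^\lambda$ in $\cycmod\alpha=\Uq\cdot\Det_q^{(\alpha)}$. We have $m_q^\lambda(\alpha)=f^\lambda$ for all $\lambda\vdash n$ except when $\alpha$ lies in a finite set $\Sing_{n,q}$ of \emph{singular points}. These are of three kinds. The \emph{classical} points $-1,-\frac12,\dots,-\frac1{n-1}$ are those where $E^{(n)}$ disappears. The \emph{semi-classical} points are those where $E^{(1^n)}$ disappears, namely the roots of $\sum_w\alpha^{n-\nu(w)}(-q^2)^{\ell(w)}$. All the others are called \emph{quantum}.

The main theorem of \cite{KW} (Theorem 4.11 there) says that, for generic $q$,
\begin{equation}\label{eq:KW}
m_q^\lambda(-1/k)<f^\lambda\iff\lambda_1>k.
\end{equation}
This does not determine the module, since a multiplicity can now lie strictly between $0$ and $f^\lambda$. It is also shown there that $m_q^\lambda(-1/k)=0$ if $k(n-\lambda_1+1)<\lambda_1$, and three conjectures are stated. Conjecture A asserts that the quantum points are exactly the singular points at which no multiplicity is zero. Conjecture B is a reciprocity with the quantum $\alpha$-permanent, and Conjecture AB concerns generating functions of the multiplicities. Kimoto \cite{K} later treated the powers of $\Det_q^{(\alpha)}$ for $n=2$. We know of no further progress for general $n$.

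The purpose of this paper is to replace \eqref{eq:KW} by an exact formula and to prove the three conjectures. The results of \cite{KW} are guided by the case $q=1$. We work mainly at $q=0$, where the Hecke algebra acts by sorting words and the relevant matrix entries become circuit partition polynomials of graphs. This is set up in Section \ref{sec:prelim}.

In Section \ref{sec:classical} we treat the classical points. Given a standard tableau, cut the sequence $1,2,\dots,n$ after each $p$ such that $p+1$ lies in a lower row than $p$, and call the pieces the \emph{runs} of the tableau. We prove that
\[
m_q^\lambda(-1/k)=\#\{\text{standard tableaux of shape $\lambda$ whose runs all have length}\le k\}
\]
if $q$ is transcendental, or real with $0<|q|<1$ (Theorem \ref{thm:classical}). The same theorem gives a basis of $\cycmod{-1/k}$.

In Section \ref{sec:quantum} the parameter $\alpha$ is arbitrary and $q$ is transcendental. We show that, for every $\lambda\ne(1^n)$,
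\[
m_q^\lambda(\alpha)=0\iff\alpha=-1/k\ \text{ for a positive integer $k$ with }\ k(n-\lambda_1+1)<n
\]
(Theorem \ref{thm:vanishing}). Conjecture A follows. We also show that if $\alpha$ is fixed and not of the form $-1/k$, then $m_q^\lambda(\alpha)/f^\lambda=1-O((n-\lambda_1)^2/n)$ (Theorem \ref{thm:lower}). Thus the diagrams with a very long first row, which are lost at $\alpha=-1/k$, keep almost all of their multiplicity at any other fixed point.

In Section \ref{sec:per} we prove Conjecture B, which comes from a standard isomorphism of Hecke algebras, and Conjecture AB, for which we use Theorem \ref{thm:lower}.

For fixed $n$, Theorem \ref{thm:vanishing} extends to all but finitely many $q$, but we do not identify the exceptional set (Remark \ref{rem:generic}). The exact multiplicities at the non-classical singular points also remain open.

\subsection*{Conventions}

The number $q\in\C^\times$ is not a root of unity, and $t=q^2$. We put $s_i=(i,i+1)$ and $(\beta)_c=\beta(\beta+1)\dotsb(\beta+c-1)$. For a partition $\lambda$, its transpose is $\lambda'$ and its Young subgroup is $\sym\lambda$. The dominance order is $\trianglerighteq$. Statements of \cite{KW} are numbered as in the arXiv version.

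Unless stated otherwise, a \emph{word} is an element $\va=a_1\dotsb a_n$ of $\{1,\dots,n\}^n$. Its \emph{weight} records how often each letter occurs, and $\inv(\va)$ is the number of pairs $i<j$ with $a_i>a_j$. The group $\sym n$ acts on the right by $\va^w=a_{w(1)}\dotsb a_{w(n)}$. A \emph{lattice word} is a word in which each prefix has at least as many letters $i$ as letters $i+1$, for all $i$. We identify a standard tableau of shape $\lambda$ with the lattice word of weight $\lambda$ whose $p$-th letter is the row containing $p$. Examples are the \emph{row word} $1^{\lambda_1}2^{\lambda_2}\dotsb$ and the \emph{column word} $(12\dotsb\lambda'_1)(12\dotsb\lambda'_2)\dotsb$.

\section{Preliminaries on Hecke algebras and words}\label{sec:prelim}

\subsection{Quantum matrices and the Hecke algebra}

We keep the normalizations of \cite[\S2]{KW}. The algebra $\Aq$ has generators $x_{ij}$ and relations
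\begin{gather*}
x_{ik}x_{jk}=qx_{jk}x_{ik},\quad x_{ki}x_{kj}=qx_{kj}x_{ki}\qquad(i<j),\\
x_{il}x_{jk}=x_{jk}x_{il},\quad x_{ik}x_{jl}-x_{jl}x_{ik}=(q-q^{-1})x_{il}x_{jk}\qquad(i<j,\ k<l),
\end{gather*}
and $\Uq$ acts on it through the second indices. The Hecke algebra $\Hq$ has generators $h_1,\dots,h_{n-1}$, subject to the braid relations and $(h_i+q)(h_i-q^{-1})=0$, and has the standard basis $h_w$. We put $T_w=q^{\ell(w)}h_w$ and $T_i=T_{s_i}$, so that $(T_i-1)(T_i+t)=0$.

On $\VV=(\C^n)^{\otimes n}$ we use the basis $e_\va=q^{\inv(\va)}\ve_{a_1}\otimes\dots\otimes\ve_{a_n}$, where the $\ve_j$ are the unit vectors. The right action of $\Hq$ then reads
\begin{equation}\label{eq:action}
e_\va T_i=\begin{cases}
e_{\va^{s_i}} & a_i\le a_{i+1},\\
t\,e_{\va^{s_i}}+(1-t)e_\va & a_i>a_{i+1}.
\end{cases}
\end{equation}
By induction on $\ell(w)$ we get
\begin{equation}\label{eq:sorted}
e_\vk T_w=e_{\vk^w}\qquad\text{if $\vk$ is weakly increasing.}
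\end{equation}

By Schur--Weyl duality \cite{J}, $\VV\cong\bigoplus_{\lambda\vdash n}E^\lambda\boxtimes M^\lambda$, where $M^\lambda$ is an irreducible $\Hq$-module of dimension $f^\lambda$. The character of $E^\lambda$ is the Schur polynomial of shape $\lambda$. Hence the weight space $\VV(\lambda)$ is the sum of one copy of $M^\lambda$ and of modules $M^\mu$ with $\mu\trianglerighteq\lambda$, $\mu\ne\lambda$. We also use Young's rule (see \cite{DJ}): the module $M^\mu$ contains the character $T_i\mapsto1$ of the subalgebra attached to $\sym\lambda$ if and only if $\mu\trianglerighteq\lambda$, and it contains the character $T_i\mapsto-t$ of the subalgebra attached to $\sym{\lambda'}$ if and only if $\lambda\trianglerighteq\mu$.

\subsection{Multiplicities as ranks}

By \cite[Proposition 3.3]{KW}, the module $\cycmod\alpha$ is spanned by the elements
\[
D_q^{(\alpha)}(\va)=\sum_{w\in\sym n}\alpha^{n-\nu(w)}q^{\ell(w)}x_{w(1)a_1}\dotsb x_{w(n)a_n}.
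\]
For $\alpha=0$ these are independent monomials, so $m_q^\lambda(0)=f^\lambda$. For the other values we use
\[
Z(\beta)=\sum_{w\in\sym n}\beta^{\nu(w)}T_w .
\]

\begin{prop}\label{prop:rank}
Let $\alpha\ne0$. There is an isomorphism of $\Uq$-modules $\VV Z(1/\alpha)\to\cycmod\alpha$ which sends $e_\va Z(1/\alpha)$ to a nonzero multiple of $D_q^{(\alpha)}(\va)$. In particular, $m_q^\lambda(\alpha)$ is the rank of $Z(1/\alpha)$ on $M^\lambda$.
\end{prop}

\begin{proof}
For $g\in\sym n$, let $X_g:\VV\to\Aq$ be the linear map sending $\ve_{a_1}\otimes\dots\otimes\ve_{a_n}$ to $x_{g(1)a_1}\dotsb x_{g(n)a_n}$. If $g(i)<g(i+1)$, the defining relations give $X_{gs_i}(v)=X_g(vh_i)$, as in the proof of \cite[Proposition 3.8]{KW}. Hence $X_g(v)=X_1(vh_{g^{-1}})$. Since $g$ and $g^{-1}$ have the same length and the same number of cycles,
\[
D_q^{(\alpha)}(\va)=\alpha^nq^{-\inv(\va)}X_1\bigl(e_\va Z(1/\alpha)\bigr).
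\]
The map $X_1$ is an injective $\Uq$-homomorphism, and the assertion follows.
\end{proof}

\subsection{Runs and reduction modulo $t$}

The \emph{runs} of a word $\va$ are the maximal intervals of positions on which it is weakly decreasing. For a lattice word, they are the runs of the corresponding tableau. We call $\va$ \emph{$k$-short} if all its runs have length at most $k$. Let $W(\va)$ be the Young subgroup preserving each run, and put
\[
y_\va=\sum_{\vb}t^{\inv(\va)-\inv(\vb)}e_\vb,
\]
where $\vb$ ranges over the $W(\va)$-orbit of $\va$. Every $\vb\ne\va$ in this orbit has fewer inversions than $\va$.

\begin{lem}\label{lem:basis}
The vectors $y_\va$ form a basis of $\VV$. For each $i$, those with $a_i\ge a_{i+1}$ form a basis of $\ker(T_i-1)$.
\end{lem}

\begin{proof}
The transition matrix from the $e_\va$ is unitriangular. By \eqref{eq:action}, the vectors $e_\vb$ with $b_i=b_{i+1}$ and $e_\vb+te_{\vb^{s_i}}$ with $b_i>b_{i+1}$ form a basis of $\ker(T_i-1)$. If $a_i\ge a_{i+1}$, then $y_\va$ is a combination of these. Counting dimensions finishes the proof.
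\end{proof}

When $q$ is transcendental, $\Z[t]$ is a polynomial ring, and we can reduce coefficients in the basis $\{e_\va\}$ modulo $t$. Let $\va*s_i$ be the word obtained by putting $a_i,a_{i+1}$ in weakly decreasing order, and define $\va*w$ by iterating along a reduced expression of $w$. Then $y_\va\equiv e_\va$ and $e_\va T_w\equiv e_{\va*w}$; in particular $\va*w$ is independent of the expression. Thus
\begin{equation}\label{eq:N}
y_\va Z(\beta)\equiv e_\va Z(\beta)\equiv\sum_\vb N_{\va,\vb}(\beta)e_\vb\pmod t,
\qquad N_{\va,\vb}(\beta)=\sum_{w:\ \va*w=\vb}\beta^{\nu(w)} .
\end{equation}
A sorting step either fixes a word or adds an inversion. Hence the matrix $(N_{\va,\vb})$ is triangular, and $\va*w=\va$ exactly when $w\in W(\va)$. If the runs of $\va$ have lengths $c_1,c_2,\dots$, then
\begin{equation}\label{eq:diag}
N_{\va,\va}(\beta)=\prod_i(\beta)_{c_i}.
\end{equation}
This triangularity reflects Norton's theorem that the irreducible representations of the $0$-Hecke algebra are one-dimensional \cite{N}.

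\subsection{Circuit partition polynomials}

By a \emph{graph} we mean a finite directed multigraph, with loops allowed, in which the in-degree and the out-degree of each vertex agree. We call this number the degree of the vertex. Put $J_G(\beta)=\sum_w\beta^{\nu(w)}$, where $w$ ranges over the permutations of the edges of $G$ such that each edge $w(p)$ starts where $p$ ends. Such a $w$ amounts to a bijection from incoming to outgoing edges at every vertex. The polynomial $J_G$ is the circuit partition polynomial, a form of the Martin polynomial (see \cite{B}).

For words $\vr,\vu$ of the same weight, let $G(\vr,\vu)$ be the graph whose $p$-th edge goes from $r_p$ to $u_p$. By definition,
\begin{equation}\label{eq:coset}
\sum_{w:\ \vr^w=\vu}\beta^{\nu(w)}=J_{G(\vr,\vu)}(\beta).
\end{equation}
The sum on the left is over a coset of the stabilizer of $\vr$. We need a few elementary rules.

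\begin{lem}\label{lem:graph}
Let $k\ge0$ be an integer.
\begin{enumerate}
\item[\upshape(1)] Adding a loop at a vertex of degree $d$ multiplies $J_G$ by $\beta+d$.
\item[\upshape(2)] Take $d$ edges with a common initial vertex, or with a common terminal vertex, and make them all pass through one new vertex. This multiplies $J_G$ by $d!$.
\item[\upshape(3)] If $G$ consists of two vertices of degrees $c,c'$, with $r$ edges in each direction between them, then $J_G=r!\,(\beta)_c(\beta)_{c'}/(\beta)_r$.
\item[\upshape(4)] If $G$ has a vertex of degree $>k$, then $\beta+k$ divides $J_G$. If at most $k$ edges leave a vertex set $U$, and both $U$ and its complement contain a vertex of degree $>k$, then $(\beta+k)^2$ divides $J_G$.
\item[\upshape(5)] Let $C_m$ be the $m$-cycle $(m\ge2)$ with each edge replaced by two opposite edges. Then $-1$ is a simple root of $J_{C_m}$.
\end{enumerate}
\end{lem}

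\begin{proof}
(1) The new loop is either fixed by $w$ or inserted after one of the $d$ incoming edges.

(2) Each of the $d!$ bijections at the new vertex gives back a copy of $G$.

(3) Start from $c$ loops at one vertex, apply (2) to $r$ of them, and add $c'-r$ loops at the new vertex.

(4) Fix the bijections at all vertices other than the one or two vertices in question, and join the edges accordingly. Apart from some closed circuits, there remains either one vertex with $c>k$ loops, or a graph as in (3) with $r\le k<c,c'$. So each partial sum has the stated divisor.

(5) At each vertex, either both paths turn back or both go on. There are $j$ circuits if they turn back at $j\ge1$ vertices, and two circuits if they never do. Hence $J_{C_m}=(1+\beta)^m-1+\beta^2$, which vanishes at $-1$ with derivative $-2$.
\end{proof}

\section{Irreducible decomposition at the classical singular points}\label{sec:classical}

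\subsection{The kernel of $Z(-k)$}

The following is a form of the vanishing lemma \cite[Lemma 4.7]{KW}, with $k+1$ equal columns replaced by any $q$-symmetric tensor. The coset argument is the same.

\begin{lem}\label{lem:kill}
Let $k\ge0$. If $v\in\VV$ satisfies $vT_i=v$ for $k$ consecutive values of $i$, then $vZ(-k)=0$. In particular, $y_\va Z(-k)=0$ unless $\va$ is $k$-short.
\end{lem}

\begin{proof}
Let $W\cong\sym{k+1}$ be generated by these $s_i$. Then
\[
vZ(\beta)=\sum_w\Bigl(\sum_{g\in W}\beta^{\nu(gw)}\Bigr)vT_w,
\]
where $w$ ranges over the shortest representatives of the cosets $Ww$. Each inner sum is divisible by $\beta+k$, by \eqref{eq:coset} and Lemma \ref{lem:graph} (4).
\end{proof}

For real $q$ we use a theorem on deformed Fock spaces. The positivity is due to Bo\.zejko and Speicher \cite{BS}. The kernel was found by J\o rgensen, Proskurin and Samo\u{\i}lenko \cite[Theorem 2 and its proof]{JPS}.

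\begin{thm}[\cite{BS,JPS}]\label{thm:Fock}
Let $A_1,\dots,A_{n-1}$ be self-adjoint contractions of a finite-dimensional Hilbert space which satisfy the braid relations of $\sym n$. Define $A_w$ by reduced expressions. Then $P=\sum_wA_w$ is positive semidefinite, and $\ker P=\sum_i\ker(1+A_i)$.
\end{thm}

\begin{prop}\label{prop:kernel}
Let $k\ge1$, and let $q$ be transcendental, or real with $0<|q|<1$. Then the kernel of $Z(-k)$ on $\VV$ is spanned by the $y_\va$ for which $\va$ is not $k$-short.
\end{prop}

\begin{proof}
These vectors lie in the kernel by Lemma \ref{lem:kill}.

Let $q$ be transcendental, and consider the principal minor of $Z(-k)$, in the basis $\{e_\va\}$, indexed by the $k$-short words. By \eqref{eq:N} it is congruent modulo $t$ to $\prod N_{\va,\va}(-k)$, which is nonzero by \eqref{eq:diag}. So the rank of $Z(-k)$ is at least the number of $k$-short words, and the kernel is no larger than claimed.

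Now let $q$ be real with $0<|q|<1$. For the standard inner product of $\VV$, each $T_i$ is self-adjoint with eigenvalues $1$ and $-t$. Let $\sigma_i$ exchange the $i$-th and $(i+1)$-st factors of $L=(\C^k)^{\otimes n}$. We apply Theorem \ref{thm:Fock} to the operators $A_i=-T_i\otimes\sigma_i$ on $\VV\otimes L$. As $0<t<1$, we have $\ker(1+A_i)=\ker(T_i-1)\otimes\ker(\sigma_i-1)$. Lemma \ref{lem:basis} therefore gives
\begin{equation}\label{eq:kerP}
\ker P=\bigoplus_\va y_\va\otimes L_\va,\qquad L_\va=\sum_{i:\ a_i\ge a_{i+1}}\ker(\sigma_i-1).
\end{equation}
A permutation $w$ has trace $k^{\nu(w)}$ on $L$ and sign $(-1)^{n-\nu(w)}$. Summing over an orthonormal basis $\{x\}$ of $L$, we get
\[
\sum_x\bigl\langle(v\otimes x)P,\,v\otimes x\bigr\rangle=(-1)^n\langle vZ(-k),v\rangle .
\]
Suppose that $vZ(-k)=0$. Since $P$ is positive semidefinite, $v\otimes L\subset\ker P$. By \eqref{eq:kerP}, $y_\va$ can occur in $v$ only if $L_\va=L$. If $\va$ is $k$-short, however, $L$ contains a nonzero tensor which is skew-symmetric on each run of $\va$, and this tensor is orthogonal to $L_\va$. This completes the proof.
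\end{proof}

\subsection{The multiplicity formula}

\begin{thm}\label{thm:classical}
Let $k\ge1$, and let $q$ be transcendental, or real with $0<|q|<1$.
\begin{enumerate}
\item[\upshape(1)] The elements $D_q^{(-1/k)}(\va)$, where $\va$ is $k$-short, form a basis of $\cycmod{-1/k}$.
\item[\upshape(2)] For each $\lambda\vdash n$, the multiplicity $m_q^\lambda(-1/k)$ is the number of standard tableaux of shape $\lambda$ whose runs all have length at most $k$.
\end{enumerate}
\end{thm}

\begin{proof}
By unitriangularity, the $e_\va$ with $\va$ $k$-short and the $y_\va$ with $\va$ not $k$-short together form a basis of $\VV$. So (1) follows from Propositions \ref{prop:rank} and \ref{prop:kernel}.

By (1), the character of $\cycmod{-1/k}$ is the generating function of the $k$-short words by weight. After reversing the words, it counts those whose maximal weakly increasing intervals have length at most $k$. The Robinson--Schensted correspondence sends a word $\va$ to a pair consisting of a semistandard tableau of the same weight and a standard tableau $Q$ of the same shape. By the row bumping lemma \cite[\S1.1]{F}, $a_p>a_{p+1}$ if and only if $p+1$ lies in a lower row of $Q$ than $p$. Hence the character is a sum of Schur polynomials, one for each standard tableau $Q$ whose runs have length at most $k$. This proves (2).
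\end{proof}

To see when this number is zero, we use the next lemma.

\begin{lem}\label{lem:short}
Let $\lambda\vdash n$ and $k\ge1$. A $k$-short lattice word of weight $\lambda$ exists if and only if $n\le k(n-\lambda_1+1)$. If $k\ge2$, there is always a lattice word of weight $\lambda$ with at most one run of length $>k$.
\end{lem}

\begin{proof}
Every run but the first begins with a letter $>1$. So there are at most $n-\lambda_1+1$ runs, and the inequality is necessary. For $k=1$ it says that $\lambda=(1^n)$, and the word $12\dotsb n$ is $1$-short. The case $\lambda=(n)$ is clear.

Let $k\ge2$ and $\lambda_2\ge1$. The column word of $(\lambda_2,\lambda_2,\lambda_3,\dots)$ has exactly $n-\lambda_1+1$ runs, each of length at most $2$. Appending a letter $1$ to a run lengthens that run and preserves the lattice property. We can thus distribute the missing $\lambda_1-\lambda_2$ letters freely among the runs, and both assertions follow.
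\end{proof}

\begin{cor}\label{cor:zero}
Under the assumptions of Theorem \ref{thm:classical}, $m_q^\lambda(-1/k)=0$ if and only if $k(n-\lambda_1+1)<n$.\qed
\end{cor}

The equivalence \eqref{eq:KW} also follows from Theorem \ref{thm:classical}. Indeed, a run of a standard tableau meets each column at most once, and the row word has a run of length $\lambda_1$.

\begin{ex}
The lattice words of weight $(n-1,1)$ have two runs, of lengths $j$ and $n-j$ with $1\le j<n$. Hence $m_q^{(n-1,1)}(-1/k)=\max\{2k+1-n,0\}$ for $k<n$. The upper bound in \cite[Example 4.10]{KW} is $\max\{2k+2-n,0\}$.
\end{ex}

\begin{ex}
Theorem \ref{thm:classical} does not extend to all real $q>1$. By \cite[Example 4.1]{KW}, $m_q^{(2,1)}(\alpha)<2$ when $1+(q^3-q^2-q)\alpha=0$. This happens for $q=2$ and $\alpha=-\frac12$, although both lattice words of weight $(2,1)$ are $2$-short.
\end{ex}

\begin{rem}
By Lemma \ref{lem:kill} and Proposition \ref{prop:kernel}, $\cycmod{-1/k}$ is the degree $n$ part of the tensor algebra of $\C^n$ modulo the ideal generated by the $q$-symmetric tensors of degree $k+1$. Algebras of this type, and their bases of words without long runs, appear in the work of Berger \cite{Be} and of Etingof and Pak \cite{EP}. The new point here is that the quantum $(-1/k)$-determinants satisfy no further linear relations.
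\end{rem}

\section{Multiplicities at the other singular points}\label{sec:quantum}

In this section $q$ is transcendental. By Chevalley's extension theorem we can fix a valuation ring $R$ of $\C$ which contains $\Q[t]$ and whose maximal ideal $\mm$ contains $t$. The field $R/\mm$ has characteristic zero.

\subsection{Matrix coefficients of $M^\lambda$}

We first construct linear forms which see only the component $M^\lambda$ of $\VV(\lambda)$. They are a variant of the standard basis of the Specht module in \cite{DJ}. Let $\vc$ be the column word of $\lambda$. Define a linear form $\xi_\vc$ on $\VV(\lambda)$ by
\[
\xi_\vc(e_\va)=\begin{cases}(-t)^{\ell(g)} & \va=\vc^g,\ g\in\sym{\lambda'},\\ 0&\text{otherwise.}\end{cases}
\]

\begin{lem}\label{lem:forms}
For each lattice word $\vb$ of weight $\lambda$ there is a linear form $\xi_\vb$ on $\VV(\lambda)$ which vanishes on all isotypic components other than $M^\lambda$ and satisfies
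\[
\xi_\vb(e_\va)\in\delta_{\va,\vb}+t\,\Z[t]
\]
for all words $\va$ of weight $\lambda$. For $\vb=\vc$ it is the form defined above.
\end{lem}

\begin{proof}
By \eqref{eq:action}, $\xi_\vc(vT_i)=-t\,\xi_\vc(v)$ for $s_i\in\sym{\lambda'}$. If $\xi_\vc$ is nonzero on a copy of $M^\mu$ in $\VV(\lambda)$, Young's rule gives $\lambda\trianglerighteq\mu$, and so $\mu=\lambda$.

We continue by downward induction on $\inv(\vb)$. If $\vb\ne\vc$, some entry $i+1$ of its tableau lies strictly to the left of $i$, and hence in a strictly lower row. Then $\vb'=\vb^{s_i}$ is a lattice word with one more inversion. Put $\xi_\vb(v)=\xi_{\vb'}(v(T_i-1))$. This form has the required properties, because $\va*s_i=\vb'$ exactly when $\va\in\{\vb,\vb'\}$.
\end{proof}

These forms turn our problem into one about the integer polynomials $N_{\va,\vb}$ and their derivatives $N'_{\va,\vb}$.

\begin{lem}\label{lem:reduce}
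Suppose that $\alpha\ne0$ and that $\beta_0=1/\alpha$ is not a negative integer.
\begin{enumerate}
\item[\upshape(1)] If $\beta_0+k\notin\mm$ for all integers $k\ge0$, then $m_q^\lambda(\alpha)=f^\lambda$ for all $\lambda$.
\item[\upshape(2)] Let $\beta_0+k\in\mm$ for an integer $k\ge0$. If some lattice word of weight $\lambda$ is $k$-short, then $m_q^\lambda(\alpha)\ge1$. Moreover,
\[
m_q^\lambda(\alpha)\ge\rank\bigl(N'_{\va,\vb}(-k)\bigr),
\]
where $\vb$ ranges over the lattice words of weight $\lambda$, and $\va$ over those which are not $k$-short.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The determinant of $Z(\beta)$ on $\VV$ is a monic polynomial over $\Z[t]$. Modulo $t$ it is a product of factors $\beta+k$ with $k\ge0$. So each of its roots lies in $R$ and is congruent to some $-k$ modulo $\mm$.

(2) Put $F_{\va,\vb}(\beta)=\xi_\vb(y_\va Z(\beta))\in\Z[t][\beta]$. By Proposition \ref{prop:rank} and Lemma \ref{lem:forms}, the matrix $(F_{\va,\vb}(\beta_0))$ has rank at most $m_q^\lambda(\alpha)$. By \eqref{eq:N}, $F_{\va,\vb}\equiv N_{\va,\vb}$ modulo $t$. If $\va$ is $k$-short, then $F_{\va,\va}(\beta_0)$ is congruent modulo $\mm$ to the nonzero integer $N_{\va,\va}(-k)$. If $\va$ is not $k$-short, then $\beta+k$ divides $F_{\va,\vb}$ in $\Z[t][\beta]$ by Lemma \ref{lem:kill}. Since $\beta_0+k\ne0$, we get
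\[
\frac{F_{\va,\vb}(\beta_0)}{\beta_0+k}\in N'_{\va,\vb}(-k)+\mm .
\]
Reduction modulo $\mm$ cannot increase the rank, so the inequality follows.
\end{proof}

\subsection{Construction of simple roots}

\begin{lem}\label{lem:simple}
Let $\lambda\ne(1^n)$ and $k\ge0$, and exclude the case $\lambda=(3,3)$, $k=1$. Then there are lattice words $\va,\vb$ of weight $\lambda$ such that $(\beta+k)^2$ does not divide $N_{\va,\vb}(\beta)$.
\end{lem}

\begin{proof}
If a lattice word $\va$ has at most one run of length $>k$, we can take $\vb=\va$ by \eqref{eq:diag}. For $k\ge2$, such a word exists by Lemma \ref{lem:short}. For $k=1$ and $\lambda_2\le2$, we use the word $(12\dotsb\lambda_1')\,1^{\lambda_1-1}\,(23\dotsb\lambda_2')$.

In the remaining cases we let $\va$ be the row word $\vk$. By \eqref{eq:sorted} and \eqref{eq:coset}, $N_{\vk,\vb}=J_{G(\vk,\vb)}$, which we denote by $J_\vb$. We build $\vb$ by adding rows. Let $\vb$ be a lattice word of weight $(\lambda_1,\dots,\lambda_l)$.
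\begin{enumerate}
\item[(A)] Suppose that the letter $l$ occurs before the last position. Replace the last letter $x$ by $(l+1)\,x\,(l+1)^{\lambda_{l+1}-1}$. In the graph, the last edge now passes through the vertex $l+1$, which carries $\lambda_{l+1}-1$ loops. So $J_\vb$ is multiplied by $(\beta+1)_{\lambda_{l+1}-1}$.
\item[(B)] Suppose that $\lambda_l=\lambda_{l+1}=2$ and that neither of the last two letters is $l$. Insert $(l+1)(l+1)$ before these two letters. The two edges leaving $l$ now pass through $l+1$. So $J_\vb$ is multiplied by $2$.
\end{enumerate}
Each operation produces a lattice word, and the condition on the letters holds again with $l+1$ in place of $l$.

\smallskip\noindent\emph{The case $k=0$.} Since $\lambda_1\ge2$, we can start from $1^{\lambda_1}$ and apply (A) repeatedly. We obtain $J_\vb=\beta\prod_i(\beta+1)_{\lambda_i-1}$, which has a simple root at $0$.

\smallskip\noindent\emph{The case $k=1$, $\lambda_2\ge3$.} Let $m\ge2$ be the largest index with $\lambda_{m-1}\ge3$ and $\lambda_m\ge2$. Then either $\lambda_{m+1}\le1$ or $\lambda_m=\lambda_{m+1}=2$. We start from a concatenation $B_1\dotsb B_m$ of weakly increasing blocks of lengths $\lambda_1,\dots,\lambda_m$. If $m\ge3$, put $i^-=\max\{i-2,1\}$, $i^+=\min\{i+2,m\}$ and
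\[
B_1=1^{\lambda_1-2}\,2\,3,\qquad B_i=i^-\;i^{\lambda_i-2}\;i^+\quad(1<i<m),\qquad B_m=(m-2)\,(m-1)\,m^{\lambda_m-2}.
\]
If $m=2$ and $\lambda_1\ge4$, put $B_1=1^{\lambda_1-2}\,2\,2$ and $B_2=1\,1\,2^{\lambda_2-2}$.

Write $B_i(r)$ for the $r$-th letter of $B_i$. The letter $j$ occurs in $B_i$ as often as $i$ occurs in $B_j$. So the word has weight $(\lambda_1,\dots,\lambda_m)$, and the $r$-th occurrence of $i$ lies in the block with index $B_i(r)$. Hence it is a lattice word if $B_i(r)\le B_{i+1}(r)$ for all $i<m$ and $r\le\lambda_{i+1}$. For $m=2$ this holds because $\lambda_1\ge4$. For $m\ge3$, note that $\lambda_i\ge3$ for $i<m$. The case $r=1$ is then clear. If $i+1<m$, we have $B_i(r)\le i+1=B_{i+1}(r)$ for $1<r<\lambda_{i+1}$, and all letters of $B_i$ are at most $(i+1)^+$. Finally, $B_{m-1}(2)=m-1=B_m(2)$, and $B_m(r)=m$ for $r\ge3$.

The graph of this word is $C_m$, with the vertices in the cyclic order $1,3,5,\dots,6,4,2$, together with $\lambda_i-2$ loops at each vertex $i$. By Lemma \ref{lem:graph}, its polynomial is $J_{C_m}\prod_{i\le m}(\beta+2)_{\lambda_i-2}$, which has a simple root at $-1$.

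If $m=2$ and $\lambda_1=3$, then $\lambda=(3,3,1^j)$ with $j\ge1$. Here we start instead from the lattice word $123\,112\,2$ of weight $(3,3,1)$. Its graph is $C_2$ with one edge subdivided and one loop at each of the vertices $1,2$. Its polynomial $J_{C_2}\cdot(\beta+2)^2$ again has a simple root at $-1$.

In all cases we now add the remaining rows of length $2$ by (B), and then those of length $1$ by (A). This changes the polynomial only by a nonzero constant.
\end{proof}

The excluded diagram can be treated by a direct calculation.

\begin{lem}\label{lem:33}
If $m_q^{(3,3)}(\alpha)=0$, then $\alpha\in\{-1,-\frac12\}$.
\end{lem}

\begin{proof}
Put $\beta=1/\alpha$ and $v=e_{111222}Z(\beta)$. By \eqref{eq:sorted}, \eqref{eq:coset} and Lemma \ref{lem:graph} (3), the coefficient of $e_\vb$ in $v$ is $J_r=r!\,((\beta)_3)^2/(\beta)_r$, where $r$ is the number of letters $2$ among $b_1,b_2,b_3$. In particular it is symmetric in $b_2,b_3$. Here $\vc=121212$, and $(e_{12}+e_{21})(T_1-1)=(1-t)(e_{21}-e_{12})$ on two tensor factors. It follows that
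\[
\xi_\vc(v)=(1-t)^2(J_1-tJ_2),\qquad \xi_\vc\bigl(v(T_2-1)\bigr)=(1-t)^2(J_1-t^2J_2).
\]
If $Z(\beta)$ kills $M^{(3,3)}$, both numbers vanish. Then $J_2=2\beta(\beta+1)(\beta+2)^2$ is zero.
\end{proof}

\subsection{Disappearance of isotypic components}

\begin{thm}\label{thm:vanishing}
Let $q$ be transcendental, $\alpha\in\C$, and $\lambda\vdash n$ with $\lambda\ne(1^n)$. Then $m_q^\lambda(\alpha)=0$ if and only if $\alpha=-1/k$ for a positive integer $k$ with $k(n-\lambda_1+1)<n$.
\end{thm}

\begin{proof}
By Corollary \ref{cor:zero}, it is enough to show that $m_q^\lambda(\alpha)\ge1$ when $\alpha\ne0$ and $\beta_0=1/\alpha$ is not a negative integer. By Lemma \ref{lem:33} we may assume that $\lambda\ne(3,3)$. By Lemma \ref{lem:reduce} we may assume that $\beta_0+k\in\mm$ for an integer $k\ge0$, and that no lattice word of weight $\lambda$ is $k$-short.

Take $\va,\vb$ as in Lemma \ref{lem:simple}. We have $N_{\va,\vb}(-k)=0$ by Lemma \ref{lem:kill} and \eqref{eq:N}. Hence $N'_{\va,\vb}(-k)\ne0$, and Lemma \ref{lem:reduce} (2) gives $m_q^\lambda(\alpha)\ge1$.
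\end{proof}

\begin{cor}[Conjecture A of \cite{KW}]\label{cor:A}
Let $q$ be transcendental. A point $\alpha\in\Sing_{n,q}$ is quantum if and only if $m_q^\lambda(\alpha)\ne0$ for all $\lambda\vdash n$.
\end{cor}

\begin{proof}
At a classical or semi-classical point, $E^{(n)}$ or $E^{(1^n)}$ disappears. Conversely, let $m_q^\lambda(\alpha)=0$. If $\lambda=(1^n)$, then $\alpha$ is semi-classical. Otherwise $\alpha=-1/k$ with $k<n$ by Theorem \ref{thm:vanishing}.
\end{proof}

This also proves Conjecture A$'$ of \cite[\S4.5]{KW}, which is the same statement in terms of $(\Uq,\Hq)$-bimodules.

\begin{rem}\label{rem:generic}
The multiplicities are fixed integer combinations of the ranks of $\sum_w\alpha^{n-\nu(w)}T_w$ on the weight spaces of $\VV$, and these matrices have entries in $\Z[q,\alpha]$. For fixed $n$, failure of Theorem \ref{thm:vanishing} is therefore a constructible condition on $(q,\alpha)$, defined over $\Q$. Its projection to the $q$-line is constructible and contains no transcendental number, so it is finite. Thus Theorem \ref{thm:vanishing} and Corollary \ref{cor:A} hold outside a finite set of algebraic values of $q$, depending on $n$. The same is true of Theorem \ref{thm:classical} for fixed $n$ and $k$.

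In \cite{KW}, $q$ is called generic when it maximizes $|\Sing_{n,q}|$, as every transcendental number does. We have not shown that our finite sets avoid all algebraic numbers with this property.
\end{rem}

\subsection{A lower bound for the multiplicities}

Lemma \ref{lem:reduce} gives more when the first row is long, because we can then find a large triangular submatrix.

\begin{thm}\label{thm:lower}
Let $q$ be transcendental, and suppose that $\alpha\ne-1/k$ for all positive integers $k$. There is a constant $C=C(q,\alpha)$ such that, for all $n$ and all $\lambda\vdash n$,
\[
m_q^\lambda(\alpha)\ge\Bigl(1-C\,\frac{(n-\lambda_1)^2}{n}\Bigr)f^\lambda .
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:reduce} (1) we may assume that $\alpha\ne0$ and $1/\alpha+k\in\mm$ for an integer $k\ge0$. This $k$ does not depend on $n$. Put $d=k+1$, $C=4d$ and $m=n-\lambda_1$. Since $m_q^{(n)}(\alpha)=1$, we may assume that $m\ge1$. We may also assume that $n>4dm^2$.

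Call the letters $>1$ \emph{large}. Let $\Omega$ be the set of lattice words of weight $\lambda$ whose large letters occupy positions $p_1<\dots<p_m$ with
\[
p_1>m+d,\qquad p_{i+1}-p_i\ge d+2\quad(1\le i\le m),
\]
where $p_{m+1}=n+1$. Put $\mu=(\lambda_2,\lambda_3,\dots)$ and $l=m+d+m(d+1)\le4dm$. A lattice word is determined by the positions of its large letters and a standard tableau of shape $\mu$. If $p_1>m$, every such tableau can occur. Hence $f^\lambda\le\binom nmf^\mu$ and
\[
|\Omega|=\binom{n-l}mf^\mu\ge\Bigl(1-\frac{ml}n\Bigr)\binom nmf^\mu\ge\Bigl(1-\frac{4dm^2}n\Bigr)f^\lambda .
\]
For $\va\in\Omega$, let $\va^-$ be the lattice word obtained by moving each large letter $d$ places to the left. No word in $\Omega$ is $k$-short. By Lemma \ref{lem:reduce} (2), it suffices to show that the matrix
\begin{equation}\label{eq:matrix}
\bigl(N'_{\va,\vb^-}(-k)\bigr)_{\va,\vb\in\Omega}
\end{equation}
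is invertible.

Fix $\va\in\Omega$. Its runs start at $1,p_1,\dots,p_m$ and have lengths $c_0,\dots,c_m>d$. Put $\vr=0^{c_0}1^{c_1}\dotsb m^{c_m}$, a word with stabilizer $W(\va)$. The word $\va*w$ depends only on the coset $W(\va)w$, that is, on $\vu=\vr^w$. By \eqref{eq:coset}, this coset contributes $J_{G(\vr,\vu)}$ to $N_{\va,\va*w}$. By Lemma \ref{lem:graph} (4) with $U=\{0,\dots,i-1\}$, it contributes nothing to the derivative at $-k$ unless
\begin{equation}\label{eq:cut}
\#\{p<p_i\,;\,u_p\ge i\}\ge d\qquad(1\le i\le m).
\end{equation}
Let $\rho_i$ be the first position $p$ with $u_p\ge i$. Then \eqref{eq:cut} implies $\rho_i\le p_i-d$.

We compare $\rho_i$ with the position $z_i$ of the $i$-th large letter of $\va*w$. Take $w$ shortest in its coset and follow a reduced expression. At the start, $\rho_i=z_i=p_i$. A step $s_p$ exchanges two letters $u_p<u_{p+1}$. It lowers $\rho_i$ by one if $\rho_i=p+1$, and otherwise fixes it. The position $z_i$ obeys the same rule, except that it stays at $p+1$ if $z_{i-1}=p$. If this exception never occurs for $i$, then $z_i=\rho_i$ at the end. If it does occur, then from its first occurrence on both $z_i$ and $\rho_i$ are at most $p_{i-1}+1<p_i-d$. The large letters can change their order only at such exceptions.

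It follows that $z_i\le p_i-d$ for all $i$ whenever \eqref{eq:cut} holds, and that
\[
z_i=p_i-d\ \text{ for all $i$}\iff\rho_i=p_i-d\ \text{ for all $i$}\iff\va*w=\va^- .
\]
Thus the matrix \eqref{eq:matrix} is triangular when $\Omega$ is ordered by $p_1+\dots+p_m$.

The diagonal entry comes from the words $\vu$ which satisfy \eqref{eq:cut} and $\rho_i=p_i-d$ for all $i$. One such word is $0^{c_0-d}1^{c_1}\dotsb m^{c_m}0^d$. For each of them, the only edges of $G(\vr,\vu)$ from a smaller to a larger vertex are $d$ edges from $i-1$ to $i$, for $1\le i\le m$. So we can remove the vertices $0,1,\dots,m-1$ in turn by Lemma \ref{lem:graph} (1) and (2), and obtain
\[
J_{G(\vr,\vu)}=(\beta)_{c_m}\prod_{i=0}^{m-1}d!\,(\beta+d)_{c_i-d}.
\]
This polynomial is independent of $\vu$ and has a simple root at $-k$. Hence the diagonal entries of \eqref{eq:matrix} are nonzero, and the theorem follows.
\end{proof}

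\section{Quantum $\alpha$-permanent and partition functions}\label{sec:per}

\subsection{Reciprocity}

The quantum $\alpha$-permanent of \cite[\S5]{KW} is
\[
\per_q^{(\alpha)}=\sum_{w\in\sym n}\alpha^{n-\nu(w)}(-q)^{-\ell(w)}x_{w(1)1}\dotsb x_{w(n)n}\in\Aq .
\]
Let $m_q^\lambda(\alpha)_{\per}$ be the multiplicity of $E^\lambda$ in the module which it generates, and let $\Sing^{\per}_{n,q}$ be the corresponding set of singular points.

\begin{prop}\label{prop:recip}
For every $q$ which is not a root of unity, and all $\alpha$ and $\lambda$, we have $m_q^\lambda(\alpha)_{\per}=m_{q^{-1}}^{\lambda'}(\alpha)$.
\end{prop}

\begin{proof}
By \cite[Lemma 5.1]{KW} and the proof of Proposition \ref{prop:rank}, the left side is the rank of $\sum_w\alpha^{n-\nu(w)}(-q)^{-\ell(w)}h_w$ on $M^\lambda$. This element is the image of $\sum_w\alpha^{n-\nu(w)}q^{-\ell(w)}h_w$ under the isomorphism $\mathcal{H}_{q^{-1}}\to\Hq$ given by $h_i\mapsto-h_i$. The isomorphism interchanges the two kinds of characters in Young's rule, so it pulls $M^\lambda$ back to $M^{\lambda'}$.
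\end{proof}

Singular points are algebraic over $\Q(q)$, and are written $\alpha(q)$ in \cite{KW}. For transcendental $q$, fix an automorphism $\tau$ of the algebraic closure of $\Q(q)$ with $\tau(q)=q^{-1}$, and put $\alpha(q^{-1})=\tau(\alpha(q))$. This amounts to a consistent choice of branches.

\begin{cor}[Conjecture B of \cite{KW}]\label{cor:B}
Let $q$ be transcendental. The map $\alpha(q)\mapsto\alpha(q^{-1})$ is a bijection from $\Sing^{\per}_{n,q}$ onto $\Sing_{n,q}$, and $m_q^\lambda(\alpha(q))_{\per}=m_q^{\lambda'}(\alpha(q^{-1}))$ for all $\lambda$.
\end{cor}

\begin{proof}
Applying $\tau$ to the matrices in Remark \ref{rem:generic} preserves their ranks. So $m_{q^{-1}}^{\lambda'}(\alpha)=m_q^{\lambda'}(\tau(\alpha))$ for every $\alpha$ algebraic over $\Q(q)$. Both assertions now follow from Proposition \ref{prop:recip} and $f^\lambda=f^{\lambda'}$.
\end{proof}

\subsection{Partition functions}

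Following \cite{KW}, we sum over all partitions and put
\[
\vartheta_q^{\Det}(z,\alpha)=\sum_\lambda\frac{m_q^\lambda(\alpha)}{f^\lambda}z^{|\lambda|},\qquad
\vartheta_q^{\per}(z,\alpha)=\sum_\lambda\frac{m_q^\lambda(\alpha)_{\per}}{f^\lambda}z^{|\lambda|}.
\]

\begin{cor}[Conjecture AB of \cite{KW}]
Let $q$ be transcendental.
\begin{enumerate}
\item[\upshape(1)] If $\alpha$ is a quantum singular point for some $n$, then $\vartheta_q^{\Det}(z,\alpha)\ne\prod_{i=1}^k(1-z^i)^{-1}$ for $k=1,2,\dots,\infty$.
\item[\upshape(2)] If $\alpha(q)\in\bigcup_n\Sing_{n,q}^{\per}$, then $\vartheta_q^{\Det}(z,\alpha(q^{-1}))=\vartheta_q^{\per}(z,\alpha(q))$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $p(n)$ be the number of partitions of $n$. As $\alpha$ is singular, the coefficient of some $z^n$ is smaller than $p(n)$. This settles $k=\infty$.

By Theorem \ref{thm:classical}, a singular point of the form $-1/j$ with $j$ a positive integer is classical. So Theorem \ref{thm:lower} applies to $\alpha$. Taking the partitions with $n-\lambda_1=\lfloor n^{1/3}\rfloor$, we see that the coefficient of $z^n$ in $\vartheta_q^{\Det}(z,\alpha)$ is at least $\frac12p(\lfloor n^{1/3}\rfloor)$ for large $n$. This grows faster than any power of $n$, whereas the coefficients of a finite product $\prod_{i=1}^k(1-z^i)^{-1}$ grow at most polynomially.

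(2) The identity of multiplicities in Corollary \ref{cor:B} was proved for every $\alpha$ algebraic over $\Q(q)$, so it can be summed over all $\lambda$.
\end{proof}

\end{document}
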